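\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\w}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Association schemes with a valency three]{The Bannai-Ito conjecture for association schemes with a valency three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05E30, 05C50}

\keywords{association scheme, small valency, Bannai-Ito conjecture, distance-regular graph, Gelfand pair}

\begin{abstract}
We prove that there are only finitely many symmetric association schemes with a connected relation of valency three. No assumption is made on primitivity, multiplicities, or automorphisms. It follows that, apart from the prisms and the M\"obius ladders, only finitely many connected cubic graphs are unions of relations of a commutative association scheme. The proof combines a description of the relation-distribution diagram with a comparison of the real and the $2$-adic size of the product of the nonzero eigenvalues. For arbitrary valency $k$, we show that a symmetric association scheme with a connected relation of valency $k$ and diameter $D$ has at most $k^{2k-1}D^k$ classes.
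\end{abstract}

\maketitle

\section{Introduction}

Bannai and Ito \cite{BI} conjectured that there are finitely many distance-regular graphs of any fixed valency $k\geq3$. For $k=3$ this follows from the classification by Biggs, Boshier, and Shawe-Taylor \cite{BBS}, which uses work of Ito \cite{Ito}. The general case was settled by Bang, Dubickas, Koolen, and Moulton \cite{BDKM}. Much less is known if the metric association scheme of a distance-regular graph is replaced by an arbitrary symmetric association scheme. Yamazaki \cite{Y98} proved that a connected cubic relation of such a scheme is distance-regular unless it is bipartite. In the bipartite case there are further examples, and as far as we know it has remained open whether their number is finite. Van Dam, Koolen, and Park \cite[Thm.~4.3]{DKP} determined those that also have a multiplicity three, among them the schemes of the M\"obius-Kantor graph, the Nauru graph, and the Foster graph F048A.

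Here we prove finiteness without any additional hypothesis: a symmetric association scheme with a connected relation of valency three has fewer than $2^{440}$ points (Theorem~\ref{thm:main}). As a consequence, the prisms and the M\"obius ladders are the only large connected cubic graphs that lie in a commutative association scheme. Commutativity is essential, as the covers of the cube in \cite[\S~6]{DKP} show. Our proof does not use the classification of cubic distance-regular graphs. The bound is surely far too large, and we do not obtain the list of all examples. For larger valencies we do not prove finiteness, but we show that the number of classes is bounded by a polynomial in the diameter (Theorem~\ref{thm:poly}).

In related work, Hirasaka \cite{H00} treated non-symmetric relations of valency three in primitive commutative schemes, and Bannai and Zhao \cite{BZ} and Zhao \cite{Z} continued the study of small multiplicities. Bounding all valencies of a primitive scheme in terms of one of them is a combinatorial version of Sims' conjecture; see \cite[\S~11]{BDKM}. Several of our steps have counterparts for distance-regular graphs. Lemma~\ref{lem:ivanov} is in the spirit of Ivanov's diameter bound \cite{Iv}, Proposition~\ref{prop:ladder} plays the role of the bound on the number of columns $(1,1,1)$ in \cite{BBS}, and Proposition~\ref{prop:head} corresponds to the results of Bang, Koolen, and Moulton \cite{BKM} on intersection arrays that consist mostly of a head and a tail. Our proof of the last proposition starts from the fact that the product of the nonzero eigenvalues of a graph is a nonzero integer. This is a familiar device, used for example by L\"uck \cite{Lu}; see Garbe \cite{Ga} for a recent use of determinants near the Moore bound. We show that in our situation this integer is divisible by too large a power of two.

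Section~\ref{sec:tools} contains notation and tools. In Section~\ref{sec:diagram} we describe the relation-distribution diagram of a bipartite cubic relation in terms of two parameters, the lengths of its head and of its ladder. These are bounded in Section~\ref{sec:bounds}, and the main result follows in Section~\ref{sec:main}. Section~\ref{sec:larger} deals with larger valencies.

\section{Definitions and tools}\label{sec:tools}

\subsection{Association schemes}\label{sec:schemes}
We refer to \cite{BI,bcn89} for the basic theory. Association schemes are finite, and they are symmetric unless we state otherwise. Let $(X,\mathcal R)$ be an association scheme on $n$ points with diagonal relation $R_0$. We write $r(x,y)$ for the relation containing $(x,y)$, and $k_R$ for the valency of $R\in\mathcal R$.

Let $\G$ be a connected graph on $X$ that is a union of relations, with adjacency matrix $A$. The distance $\dist(x,y)$ in $\G$ depends only on $R=r(x,y)$. We denote it by $|R|$ and call it the {\em level} of $R$. For $(x,y)\in R$, let $[R:S]$ be the number of neighbors $y'$ of $y$ with $r(x,y')=S$. Because the scheme is symmetric, $[R:S]$ is also the number of neighbors $x'$ of $x$ with $r(x',y)=S$. We shall use both descriptions. Double counting gives
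\begin{equation}\label{eq:valency}
k_R[R:S]=k_S[S:R].
\end{equation}
The {\em relation-distribution diagram}, or just the {\em diagram}, is the graph on $\mathcal R$ in which $R$ and $S$ are adjacent if $[R:S]>0$. If moreover $|S|=|R|+1$, then $S$ is a {\em successor} of $R$, and $R$ is a {\em predecessor} of $S$.

Let $C(x,y)$ be the set of neighbors of $y$ that are closer to $x$ than $y$ is. For $(x,y)\in R$ we put $c(R)=|C(x,y)|=|C(y,x)|$. By the triangle inequality,
\begin{equation}\label{eq:monotone}
C(x',y)\subseteq C(x,y)\qquad\text{for all } x'\in C(y,x).
\end{equation}
In particular, $c(R)\leq c(S)$ if $S$ is a successor of $R$.

For an eigenvalue $\theta$ of $A$, let $m(\theta)$ be its multiplicity and $E_\theta$ the orthogonal projection onto its eigenspace. Since $E_\theta$ is a polynomial in $A$, its entries are constant on each relation. Hence $AE_\theta=\theta E_\theta$ shows that $\theta$ is also an eigenvalue of the {\em intersection matrix} $M=([R:S])_{R,S\in\mathcal R}$.

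\subsection{Bipartite cubic relations}\label{sec:setting}
From here until the end of Section~\ref{sec:bounds}, we assume that {\em $\G$ is a single relation that is connected, bipartite, and cubic}. Then adjacent relations in the diagram have consecutive levels, and every relation $R$ has $3-c(R)$ successors, where $S$ is counted $[R:S]$ times.

We call $R$ {\em geodetic} if $c(R)=1$. The predecessor of a geodetic relation is geodetic or equal to $R_0$, so the pairs in a geodetic relation are joined by a unique geodesic. A non-geodetic relation other than $R_0$ has at most one successor.

Let $s\geq1$ be the largest integer such that for each $i=1,\dots,s$ there is only one relation $R_i$ of level $i$, and this relation is geodetic. We call $R_0,\dots,R_s$ the {\em head} of the diagram. The girth of $\G$ is at least $2s+2$, and $R_s$ has valency
$$K=3\cdot2^{s-1}.$$
We define $L\geq0$ by letting $s+L$ be the largest level of a geodetic relation.

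\subsection{Two lemmas of Yamazaki}

\begin{lemma}[{\cite[Lemma~2.4]{Y98}, \cite[Lemma~2.3]{DKP}}]\label{lem:two}
There is only one relation of level two.
\end{lemma}

The next lemma is a variant of \cite[Lemma~2.8]{Y98}; see also \cite[Lemma~2.4]{DKP}.

\begin{lemma}\label{lem:cherry}
Let $Q$ be a geodetic relation with distinct successors $R$ and $R^*$. If $R$ is geodetic, then $R$ and $R^*$ have a common successor, which is non-geodetic.
\end{lemma}

\begin{proof}
Let $(x,y)\in R$ and $C(y,x)=\{x'\}$, so that $r(x',y)=Q$. Let $y'$ be a neighbor of $y$ with $r(x',y')=R^*$. By \eqref{eq:monotone}, the singletons $C(x',y)$ and $C(x,y)$ are equal, so $y'\notin C(x,y)$. Thus $r(x,y')$ is a successor of $R$. It is also a successor of $R^*$, because $x'$ is adjacent to $x$. Having two predecessors, it is not geodetic.
\end{proof}

\subsection{A lower bound on multiplicities}
Let $\theta$ be an eigenvalue of $\G$. For $i\leq s$, the entries of $E_\theta$ on $R_i$ equal $\w_im(\theta)/n$, where the cosines $\w_i$ satisfy
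\begin{equation}\label{eq:cosines}
\w_0=1,\qquad \w_1=\theta/3,\qquad \theta\w_i=\w_{i-1}+2\w_{i+1}\quad(1\leq i<s).
\end{equation}
We need a weak form of Terwilliger's tree bound \cite{T82}.

\begin{lemma}\label{lem:tree}
If $s\geq4$ and $\theta\neq\pm3$, then $m(\theta)>2^{s/2-1}$.
\end{lemma}

\begin{proof}
Put $a=\lfloor s/2\rfloor$ and fix a vertex $x$. Each of the $3\cdot2^{a-2}$ vertices $v$ at distance $a-1$ from $x$ has two neighbors $v',v''$ at distance $a$ from $x$. Let $f_v$ be the difference of the columns $v'$ and $v''$ of $E_\theta$. Then $f_v\neq0$, because $\w_2=(\theta^2-3)/6\neq1$. For $v\neq w$, the girth forces the four distances between $\{v',v''\}$ and $\{w',w''\}$ to be equal, and they are at most $s$. So $f_v$ and $f_w$ are orthogonal. Hence $m(\theta)\geq3\cdot2^{a-2}>2^{s/2-1}$.
\end{proof}

\subsection{The spectral measure}\label{sec:measure}
Let $\mu$ be the probability measure on $[-3,3]$ that gives mass $m(\theta)/n$ to each eigenvalue $\theta$ of $\G$. Let $\nu$ be the spectral measure of the cubic tree, that is, the Kesten-McKay measure \cite{McK}. It is supported on $[-2\sqrt2,2\sqrt2]$, and in terms of $\xi=2\sqrt2\cos\psi$, $0\leq\psi\leq\pi$, it is given by
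\begin{equation}\label{eq:KM}
d\nu=\frac32\cdot\frac{8-\xi^2}{9-\xi^2}\,\frac{d\psi}{\pi}
=\Big(1-\sum_{j\geq1}2^{-j}\cos2j\psi\Big)\frac{d\psi}{\pi}.
\end{equation}
The moments of $\mu$ and $\nu$ count closed walks at a vertex. As the girth is at least $2s+2$, we have
\begin{equation}\label{eq:moments}
\int p\,d\mu=\int p\,d\nu\qquad\text{for every polynomial $p$ of degree at most $2s$.}
\end{equation}
The standard Christoffel function argument now bounds the multiplicities from above.

\begin{lemma}\label{lem:atom}
If $s\geq3$, then $m(\theta)<2n/s$ for every eigenvalue $\theta$.
\end{lemma}

\begin{proof}
Put $N=2s+1$ and $t=\theta/(2\sqrt2)$. With $T_i$ the Chebyshev polynomials of the first kind, let
$$p(\xi)=1+2\sum_{i=1}^sT_i(t)\,T_i\big(\xi/(2\sqrt2)\big).$$
The density in \eqref{eq:KM} with respect to $d\psi/\pi$ is at most $4/3$. By \eqref{eq:moments} and orthogonality,
$$\frac{m(\theta)}n\,p(\theta)^2\leq\int p^2\,d\nu\leq\frac43\int_0^\pi p(2\sqrt2\cos\psi)^2\,\frac{d\psi}\pi=\frac43\,p(\theta).$$
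It therefore suffices to show that $p(\theta)\geq N/3$. If $|t|\geq1$, then $p(\theta)\geq N$. Otherwise $|t|=\cos\phi$ with $0<\phi\leq\pi/2$, and
$$p(\theta)=\frac N2+\frac{\sin N\phi}{2\sin\phi}.$$
The last term can only be negative if $\phi>\pi/N$. In that case $\sin\phi\geq\sin(\pi/N)\geq3/N$, so the term is at least $-N/6$.
\end{proof}

All logarithms below are natural.

\begin{lemma}\label{lem:log}
We have $\displaystyle\int\log\big(\xi^2+\tfrac1{36}\big)\,d\mu\leq\log\tfrac{81}{52}+36\cdot0.9^s$.
\end{lemma}

\begin{proof}
For $\xi=2\sqrt2\cos\psi$ we have $\xi^2+\frac1{36}=\frac94|1+\frac89e^{2i\psi}|^2$. By \eqref{eq:KM}, the integral of $\cos2j\psi$ with respect to $\nu$ is $-2^{-j-1}$ for $j\geq1$. Hence
$$\int\log\big(\xi^2+\tfrac1{36}\big)\,d\nu=\log\tfrac94-\sum_{j\geq1}\frac{(-1)^{j-1}}j\big(\tfrac49\big)^j=\log\tfrac94-\log\tfrac{13}9=\log\tfrac{81}{52}.$$
Next, let $\rho\in(0,1)$ satisfy $\rho+\rho^{-1}=2+\frac1{81}$, and note that $\rho<0.9$. For $\xi=3\cos\phi$ we have $\xi^2+\frac1{36}=\frac9{4\rho}|1+\rho e^{2i\phi}|^2$. So on $[-3,3]$,
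$$\log\big(\xi^2+\tfrac1{36}\big)=\log\frac9{4\rho}+2\sum_{j\geq1}\frac{(-1)^{j-1}\rho^j}j\,T_{2j}(\xi/3).$$
By \eqref{eq:moments}, the terms with $j\leq s$ have the same integral for $\mu$ and for $\nu$. The other terms contribute at most $18\cdot0.9^s$ in absolute value to each of the two integrals.
\end{proof}

\section{The relation-distribution diagram}\label{sec:diagram}

We keep the assumptions and notation of Section~\ref{sec:setting}.

\subsection{The width}

\begin{lemma}\label{lem:width}
The following hold.
\begin{enumerate}[\upshape(i)]
\item If $R$ is geodetic and $|R|>s$, then the predecessor of $R$ has two distinct successors, $R$ has a non-geodetic successor, and $k_R=K$.
\item Every level contains at most two geodetic relations.
\item Every level contains at most three relations.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction on $|R|$. Let $Q$ be the predecessor of $R$. Then $Q$ has a successor $R^*\neq R$. For $|R|=s+1$ this holds by the maximality of $s$, and for $|R|>s+1$ it holds by induction, with $R^*$ non-geodetic. Thus $[Q:R]=[R:Q]=1$, and $k_R=k_Q=K$ by \eqref{eq:valency}. By Lemma~\ref{lem:cherry}, the relations $R$ and $R^*$ share a non-geodetic successor.

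Level $s+1$ contains at most two relations. By (i), a geodetic relation of level greater than $s$ has at most one geodetic successor. This gives (ii).

If level $s+1$ contains a geodetic relation, then its two relations share a successor, so level $s+2$ has at most three relations. Otherwise it has at most two. Now consider a level $i\geq s+2$. Each non-geodetic relation of this level has at most one successor. Each geodetic relation $R$ has at most one successor besides that of the non-geodetic relation $R^*$. So level $i+1$ has no more relations than level $i$, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:order}
We have $n<K(L+3)^2$.
\end{lemma}

\begin{proof}
Fix a vertex $x$. Let $n_i$ be the number of vertices at distance $i$ from $x$, and let $g_i\geq n_i$ be the number of geodesics of length $i$ that start at $x$. For $i\geq s$, such a geodesic extends to a longer one in two ways if its ends are in a geodetic relation, and in at most one way otherwise. By Lemma~\ref{lem:width}, at most $2K$ geodesics are of the first kind. So $g_{i+1}\leq g_i+2K$, and hence $n_{s+j}\leq(2j+1)K$ for $j\geq0$.

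For $i\geq s+L+1$, counting the edges between distances $i$ and $i+1$ gives $n_{i+1}\leq n_i/2$. Since $n_0+\dots+n_{s-1}=K-2$, we obtain
$$n<K+\sum_{j=0}^{L+1}(2j+1)K+(2L+3)K=K(L^2+6L+8).\qedhere$$
\end{proof}

\subsection{The tails}

\begin{lemma}\label{lem:tail}
Let $S$ be a successor of $R$, where $|R|\geq s+L+2$. Then $[R:S]=1$, $[S:R]\geq2$, and $R$ is the only predecessor of $S$.
\end{lemma}

\begin{proof}
As $R$ is non-geodetic and has a successor, we have $c(R)=2$ and $[R:S]=1$. Let $(x,y)\in R$, and let $y'$ be the neighbor of $y$ with $r(x,y')=S$. For each of the two vertices $x'\in C(y,x)$, the relation $r(x',y)$ is a predecessor of $R$ of level at least $s+L+1$. It is non-geodetic, so $R$ is its only successor. Since $\dist(x',y')=|R|$, it follows that $r(x',y')=R$. Thus $[S:R]\geq2$. The same holds for every predecessor of $S$, so there is only one.
\end{proof}

From level $s+L+2$ on, the diagram thus consists of at most three disjoint pendant paths, which we call the {\em tails}. Every edge $\{R,S\}$ of a tail, except the last one, satisfies $[R:S][S:R]=2$.

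\subsection{The ladder}\label{sec:ladder}
Suppose that $L\geq1$. Choose geodetic relations $P_0=R_s,P_1,\dots,P_L$, each a successor of the previous one. For $0\leq j<L$, let $Q_j$ be the successor of $P_j$ other than $P_{j+1}$, which exists by Lemma~\ref{lem:width}(i). By Lemma~\ref{lem:cherry}, the relations $P_j$ and $Q_{j-1}$ have a common non-geodetic successor for $1\leq j\leq L$. For $j<L$ this must be $Q_j$, and for $j=L$ we call it $Q_L$. So the diagram contains the following {\em ladder}.
$$\begin{array}{ccccccccccccc}
R_0&-&\cdots&-&P_0&-&P_1&-&\cdots&-&P_{L-1}&-&P_L\\
&&&&|&&|&&&&|&&|\\
&&&&Q_0&-&Q_1&-&\cdots&-&Q_{L-1}&-&Q_L
\end{array}$$
Let $1\leq j\leq L-1$ and $R\in\{P_j,Q_j\}$. The picture shows three distinct neighbors $S$ of $R$. Hence there are no others, and $[R:S]=1$ for each of them. In particular, $c(Q_j)=2$, and $k_{Q_j}=k_{P_j}=K$ by \eqref{eq:valency}.

\begin{lemma}\label{lem:ivanov}
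We have $L\leq s+2$.
\end{lemma}

\begin{proof}
Suppose that $L\geq s+3$. Since $R_s$ has two distinct successors, Lemma~\ref{lem:two} shows that $s\geq2$. So $\G$ has no $4$-cycles.

Put $j=s+2$. Choose a geodesic $x_0,x_1,\dots,u,z,y$ such that the relations from $x_0$ to $u,z,y$ are $P_{j-1},P_j,Q_j$. Let $v$ be the neighbor of $y$ with $r(x_0,v)=Q_{j-1}$, and let $w$ be the neighbor of $v$ with $r(x_0,w)=P_{j-1}$. We claim that for $0\leq i\leq s$ and $h=j-i$,
\begin{equation}\label{eq:claim}
\text{the relations from $x_i$ to $u,z,y,v,w$ are $P_{h-1},P_h,Q_h,Q_{h-1},P_{h-1}$.}
\end{equation}

Assume this for some $i<s$, so that $3\leq h\leq L-1$, and write $x=x_i$ and $x'=x_{i+1}$. As $x'$ lies on geodesics from $x$ to $u,z$, and $y$, we have $r(x',u)=P_{h-2}$, $r(x',z)=P_{h-1}$, and $r(x',y)\in\{P_h,Q_{h-1}\}$. The neighbor $z'\neq y$ of $z$ with $r(x,z')=P_{h+1}$ satisfies $r(x',z')=P_h$. Because $[P_{h-1}:P_h]=1$, this forces $r(x',y)=Q_{h-1}$.

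Now $c(Q_{h-1})=c(Q_h)=2$, so \eqref{eq:monotone} gives $C(x',y)=C(x,y)=\{z,v\}$. Hence $r(x',v)=Q_{h-2}$. In the same way, $c(Q_{h-2})=c(Q_{h-1})=2$ gives $C(x',v)=C(x,v)$, and this set contains $w$. Thus $\dist(x',w)=\dist(x,w)-1$, and so $r(x',w)=P_{h-2}$. This proves \eqref{eq:claim}.

By the case $i=s$, the vertex $x_s$ lies on the geodesic from $x_0$ to $w$, as well as on that from $x_0$ to $u$. We have $r(x_0,x_s)=P_0$, and on both geodesics the subsequent vertices are in relations $P_1,\dots,P_{j-1}$ to $x_0$. Since $[P_i:P_{i+1}]=1$ for $0\leq i<L$, the two geodesics coincide. So $u=w$, and $u,z,y,v$ is a $4$-cycle, a contradiction.
\end{proof}

\section{Bounding the ladder and the head}\label{sec:bounds}

A long ladder gives an eigenvalue close to $3$. If the head is also long, then the multiplicity of this eigenvalue is too small.

\begin{proposition}\label{prop:ladder}
If $s\geq140$, then $L\leq19$.
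\end{proposition}

\begin{proof}
Suppose that $L\geq20$, and fix a vertex $x$. Define $f(y)=\sin(2\pi j/L)$ if $r(x,y)\in\{P_j,Q_j\}$ with $1\leq j\leq L-1$, and $f(y)=0$ otherwise. By Section~\ref{sec:ladder}, the nonzero vector $f$ has sum zero, and $Af$ agrees with $(1+2\cos(2\pi/L))f$ on the support of $f$. Its Rayleigh quotient is therefore at least $1+2\cos(\pi/10)>2.9$. So $\G$ has an eigenvalue $\theta$ with $2.9<\theta<3$.

The cosines for $\theta$ satisfy $\w_1\geq\frac78\w_0$. If $\w_i\geq\frac78\w_{i-1}>0$ and $i<s$, then \eqref{eq:cosines} gives
$$2\w_{i+1}\geq\big(2.9-\tfrac87\big)\w_i\geq\tfrac74\w_i.$$
Hence $\w_s\geq(7/8)^s$. The diagonal of $E_\theta=E_\theta^2$ shows that $m(\theta)/n\geq K(\w_sm(\theta)/n)^2$. By Lemmas~\ref{lem:tree}, \ref{lem:order}, and~\ref{lem:ivanov}, it follows that
$$2^{s/2-1}<m(\theta)\leq\frac n{K\w_s^2}<(s+5)^2\Big(\frac{64}{49}\Big)^s.$$
As $49\sqrt2/64>1.08$, we get $1.08^s<2(s+5)^2$, which is false for $s\geq140$.
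\end{proof}

Thus, if $s$ is large, then all but a bounded number of relations lie on the head and the tails. We now show that this makes the eigenvalues almost divisible by $\sqrt2$. Let $\val$ be an extension of the $2$-adic valuation to the algebraic numbers, with $\val(2)=1$ and $\val(0)=\infty$.

\begin{lemma}\label{lem:adic}
Summing over the distinct nonzero eigenvalues $\theta$ of $\G$, we have
$$\sum_\theta\max\{0,1-2\val(\theta)\}\leq3L+14.$$
\end{lemma}

\begin{proof}
Call a relation $R$ {\em plain} if every edge $\{R,S\}$ of the diagram is a bridge and satisfies $[R:S][S:R]=2$. By Lemmas~\ref{lem:width} and~\ref{lem:tail}, a relation that is not plain is one of $R_0,R_1,R_s$, or one of the at most $2+3(L+1)$ relations of levels $s+1,\dots,s+L+2$, or one of the last two relations of one of the at most three tails. So at most $\kappa=3L+14$ relations are not plain.

Consider a nonzero term in the expansion of a principal $j\times j$ minor of the intersection matrix $M$. It corresponds to a permutation of $j$ relations that maps each of them to a neighbor in the diagram. The diagram has no loops and a bridge lies on no cycle, so each plain relation involved lies in a transposition. Such a transposition contributes a factor $2$ and contains at most two plain relations. Hence every principal $j\times j$ minor has valuation at least $(j-\kappa)/2$. The same then holds for their sum, which is the $j$-th elementary symmetric function of the eigenvalues of $M$.

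Let $\theta_1,\dots,\theta_j$ be the eigenvalues of $M$ of valuation less than $\frac12$, counted with their multiplicities in $M$. In the $j$-th elementary symmetric function, the term $\theta_1\cdots\theta_j$ has strictly smaller valuation than every other term. Therefore $\val(\theta_1\cdots\theta_j)\geq(j-\kappa)/2$, that is, $\sum_i(1-2\val(\theta_i))\leq\kappa$. The lemma follows because every eigenvalue of $\G$ is an eigenvalue of $M$.
\end{proof}

\begin{proposition}\label{prop:head}
We have $s\leq429$.
\end{proposition}

\begin{proof}
We may assume that $s\geq140$, so that $3L+14\leq71$ by Proposition~\ref{prop:ladder}. The number
$$\Delta=\prod_{\theta\neq0}\theta^{2m(\theta)}$$
is the square of a nonzero coefficient of the characteristic polynomial of $A$. So it is a positive integer, and $\Delta\geq2^{\val(\Delta)}$.

Put $m(0)=0$ if $0$ is not an eigenvalue. By Lemmas~\ref{lem:atom} and~\ref{lem:adic},
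$$\val(\Delta)=n-m(0)-\sum_{\theta\neq0}m(\theta)\big(1-2\val(\theta)\big)\geq n-72\cdot\frac{2n}s.$$
On the other hand, Lemmas~\ref{lem:atom} and~\ref{lem:log} give
$$\frac{\log\Delta}n\leq\int\log\big(\xi^2+\tfrac1{36}\big)\,d\mu+\frac{m(0)}n\log36\leq\log\tfrac{81}{52}+36\cdot0.9^s+\frac2s\log36.$$
Combining the three inequalities, we find
$$\log\tfrac{104}{81}-36\cdot0.9^s\leq\frac2s\,(72\log2+\log36)<\frac{107}s.$$
The left-hand side exceeds $0.249$. Hence $s<107/0.249<430$.
\end{proof}

\section{Association schemes with a valency three}\label{sec:main}

We now drop the assumption that $\G$ is bipartite and prove the main result.

\begin{theorem}\label{thm:main}
Let $(X,\mathcal R)$ be a symmetric association scheme with a connected relation $\G$ of valency three. Then $|X|<2^{440}$, and each distance-$i$ graph of $\G$ is a union of at most three relations. In particular, there are only finitely many such association schemes.
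\end{theorem}

\begin{proof}
If $\G$ is not bipartite, we take the direct product of $(X,\mathcal R)$ with the scheme on two points. The bipartite double of $\G$ is a connected cubic relation of this symmetric scheme on $2|X|$ points. Moreover, distinct relations of level $i$ in $\mathcal R$ lift to distinct relations of level $i$ in the product. So we may assume that $\G$ is bipartite.

The statement on the distance-$i$ graphs is then Lemma~\ref{lem:width}(iii). If $s<140$, then Lemmas~\ref{lem:order} and~\ref{lem:ivanov} give $|X|<3\cdot2^{138}\cdot144^2$. If $s\geq140$, then $L\leq19$ and $s\leq429$ by Propositions~\ref{prop:ladder} and~\ref{prop:head}. Now Lemma~\ref{lem:order} gives $|X|<3\cdot2^{428}\cdot22^2<2^{440}$.
\end{proof}

Three relations of the same level do occur, for example at distance four in the Foster graph F048A; see \cite{DKP}. Each connected component of a relation carries a subscheme. So the theorem also shows that the components of any relation of valency three, in any symmetric association scheme, have fewer than $2^{440}$ vertices.

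\begin{corollary}\label{cor:commutative}
Let $\G$ be a connected undirected cubic graph with at least $2^{440}$ vertices. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\G$ is a union of relations of a commutative, not necessarily symmetric, association scheme;
\item $\G$ has a vertex-transitive group of automorphisms whose permutation character is multiplicity-free;
\item $\G$ is a prism or a M\"obius ladder.
\end{enumerate}
\end{corollary}

\begin{proof}
Prisms and M\"obius ladders are Cayley graphs of abelian groups, so (iii) implies (ii). The orbitals of a group as in (ii) form a commutative scheme, so (ii) implies (i).

Assume (i). After merging each relation with its transpose, we may assume that the scheme is symmetric. By Theorem~\ref{thm:main}, $\G$ is not a single relation, so it contains a relation of valency one. This relation is a fixed-point-free involution $\sigma$. The other edges of $\G$ form a $2$-factor, and by commutativity $\sigma$ is an automorphism of this $2$-factor. As $\G$ is connected, the $2$-factor consists of two cycles interchanged by $\sigma$, or of a single cycle. In the first case $\G$ is a prism. In the second case $\sigma$ fixes no vertex and no edge of the cycle, so it is the half-turn, and $\G$ is a M\"obius ladder.
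\end{proof}

\section{Association schemes with a larger valency}\label{sec:larger}

For larger valencies, the number of relations of a given level is no longer bounded. We show that it grows at most polynomially. Let $(X,\mathcal R)$ be a symmetric association scheme, and let $\G$ be any connected graph of valency $k$ that is a union of its relations. We use the notation of Section~\ref{sec:schemes}, and we put $w(R,S)=[R:S][S:R]$.

\begin{lemma}\label{lem:flow}
Let $R\neq R_0$. Then $\sum_Sw(R,S)\leq\sum_Qw(Q,R)$, where $S$ ranges over the successors of $R$ with $c(S)=c(R)$, and $Q$ ranges over all predecessors of $R$.
\end{lemma}

\begin{proof}
Fix $(x,y)\in R$, and consider the pairs $(x',y')\in R$ with $x'$ adjacent to $x$ and $y'$ adjacent to $y$. The left-hand side counts the pairs for which $r(x,y')$ is a successor $S$ of $R$ with $c(S)=c(R)$. The right-hand side counts the pairs for which $x'\in C(y,x)$. For a pair of the first kind we have $x'\in C(y',x)$, and $C(y',x)=C(y,x)$ by \eqref{eq:monotone}. So it is also of the second kind.
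\end{proof}

\begin{theorem}\label{thm:poly}
For every $t\geq1$, the distance-$t$ graph of $\G$ is a union of at most $k^{2k-1}t^{k-1}$ relations. If $\G$ has diameter $D$, then the scheme has at most $k^{2k-1}D^k$ classes.
\end{theorem}

\begin{proof}
Let $e_j(t)$ be the sum of $w(R,S)$ over all relations $S$ of level $t$ with $c(S)\leq j$, and all predecessors $R$ of $S$. The number of such relations $S$ is at most $e_j(t)$. We have $e_0(t)=0$, and $e_j(1)=k$ for $j\geq1$.

Group the terms of $e_j(t+1)$ according to the relation $R$, which has level $t$ and satisfies $c(R)\leq j$. By Lemma~\ref{lem:flow}, the relations with $c(R)=j$ together contribute at most $e_j(t)$. There are at most $e_{j-1}(t)$ relations with $c(R)<j$, and each contributes at most $k^2$. Hence
$$e_j(t+1)\leq e_j(t)+k^2e_{j-1}(t).$$
By induction on $t$, we get $e_j(t)\leq k(k^2t)^{j-1}$ for all $j\geq1$. Taking $j=k$ gives the first statement, and summing over $t$ gives the second.
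\end{proof}

By symmetrization, twice these bounds hold for all commutative schemes, and in particular for the numbers of double cosets of finite Gelfand pairs. Without commutativity the growth can be exponential, as is shown by the regular actions of groups whose Cayley graphs have logarithmic diameter. For even $k$, the direct product of $k/2$ copies of the scheme of a long polygon shows that the exponent of $D$ cannot be smaller than $k/2$.

Theorem~\ref{thm:main} does not extend literally to valency four, because the Cartesian product of two cycles of equal length is a relation of a symmetric scheme. For long cycles, its distance-$2$ graph is not a single relation, so the scheme is not partially metric in the sense of \cite{DKP}. By Lemma~\ref{lem:two}, this does not happen for valency three. We conjecture that for every $k\geq3$ only finitely many symmetric association schemes are partially metric with respect to a relation of valency $k$. The metric case is the theorem of \cite{BDKM}, and the case $k=3$ is Theorem~\ref{thm:main}.

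\end{document}
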